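\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\cT}{{\cal T}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\Sna}{S_{\rm na}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Entropy production at stopping times and an iterated-logarithm
limit on second-law violations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integral fluctuation theorem limits negative total entropy production
at a time fixed in advance. We derive a version that holds at every
stopping time, for Langevin and master equation dynamics with arbitrary
driving and initial distribution. For $0<\alpha<1$, the average
$\av{\exp[-\alpha\Delta s_{\rm tot}]}$ is at most $C_\alpha(1+\Sna)^\alpha$,
where $\Sna$ is the mean nonadiabatic entropy production and $C_\alpha$
depends only on $\alpha$. For time-independent dynamics, $\Sna$ can be
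replaced by $\ln(1+\Gamma t)$, where $t$ is the duration and $4\Gamma$ the
initial rate of entropy production. The mean depth of the minimum of
$\Delta s_{\rm tot}$ is then at most $\ln\ln\Gamma t+O(1)$, whatever the
system. Free diffusion attains these bounds up to constants, and they fail
at $\alpha=1$.
\end{abstract}

\maketitle

{\sl Introduction. --}
How negative can the entropy production of a small system be if the
observer may choose when to look? For a time fixed in advance, the answer
follows from Seifert's integral fluctuation theorem \cite{seif05},
\begin{equation}
\av{e^{-\Delta s_{\rm tot}}}=1 ,
\label{eq:ift}
\end{equation}
which is valid for any protocol and initial distribution. It gives
$\av{e^{-\alpha\Delta s_{\rm tot}}}\le1$ for $0\le\alpha\le1$, and a
probability of at most $e^{-a}$ for values below $-a$. It does not cover
stopping times, which are selected from the part of the trajectory seen so
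far, nor the minimum along the trajectory.

In a steady state, $e^{-\Delta s_{\rm tot}}$ is a martingale
\cite{chet11,neri17}. Equation (\ref{eq:ift}) then survives stopping
\cite{neri19}, and the mean infimum of $\Delta s_{\rm tot}$ is at least $-1$.
This is the infimum law of Neri, Rold\'an and J\"ulicher
\cite{neri17,pigo17}. In a driven or relaxing system the martingale
property is lost, and a ``gambling demon'' who merely stops the process can
make the mean entropy production negative \cite{manz21}. The exact relations
known for this case \cite{neri20,manz21,yang23,rold23} restore a martingale
by adding a correction, such as the stochastic distinguishability $\delta$.
They give $\av{\Delta s_{\rm tot}}\ge-\av{\delta}$, where the right side
again depends on the stopping rule, and an infimum law for
$\Delta s_{\rm tot}+\delta$ instead of $\Delta s_{\rm tot}$. An infimum law
also holds for the housekeeping part alone \cite{chet18}. These results
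leave open how large the violation can be.

We determine its largest mean size up to an additive constant. With driving,
it is the logarithm of the nonadiabatic entropy production, however much
housekeeping heat is dissipated. Without driving, it is an iterated
logarithm of the duration, however far from stationarity the system starts.
Both statements follow from one fluctuation inequality at stopping times,
which reduces to the known infimum law in a steady state. We treat a
colloidal particle first and master equations afterwards.

{\sl Entropy production and a reference density. --}
Let a particle move on a ring, or on a torus of any dimension, according to
\begin{equation}
\dot x=\mu F(x,\tau)+\zeta ,\qquad 0\le\tau\le t ,
\end{equation}
with mobility $\mu$ and white noise $\zeta$ of strength $2D$. The force need
not be conservative. It is smooth in $x$ and piecewise smooth in $\tau$, and
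the initial density $p_0$ is smooth and positive. The density obeys
$\partial_\tau p=\cL p\equiv-\nabla\cdot(pv)$ with $v=\mu F-D\nabla\ln p$.
We write $\Sigma_\tau$ for $\Delta s_{\rm tot}$ accumulated up to time
$\tau$, in units of Boltzmann's constant. As shown in \cite{seif05},
\begin{equation}
\dot\Sigma_\tau=-\partial_\tau\ln p+v\circ\dot x/D ,
\end{equation}
where $\circ$ is the Stratonovich product. The mean rate is
$\sigma(\tau)=\int dx\,pv^2/D$.

We compare $p$ with a positive reference function $q(x,\tau)$, as smooth as
$F$, to be chosen later. With a steady state as reference this leads to the
usual splitting into housekeeping and nonadiabatic parts
\cite{hata01,espo10}. Nonstationary references were used in \cite{verl12}.
Define
\begin{equation}
u\equiv\mu F-D\nabla\ln q,\quad
\xi\equiv\nabla\ln\frac pq,\quad
\omega\equiv\frac{\cL q}{q} .
\end{equation}
These fields satisfy
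\begin{equation}
v=u-D\xi,\qquad \nabla\cdot(pu)=p\,(u\cdot\xi-\omega).
\label{eq:id}
\end{equation}
Since $\int dx\,q\omega=0$, the maximum
$\bar\omega(\tau)\equiv\max_x\omega$ is nonnegative. Two numbers measure how
far $q$ is from being stationary and how far $p$ is from $q$,
\begin{equation}
G\equiv\int_0^t\! d\tau\,\bar\omega ,\qquad
\cK\equiv\int_0^t\! d\tau\!\int\! dx\,Dp\,\xi^2 .
\label{eq:GK}
\end{equation}

For $0<\eta\le1/2$ we introduce the path weights
\begin{align}
M_\tau&\equiv\exp\Big[-\int_0^\tau\! d\tau'\,
 (u\circ\dot x/D+\omega)\Big],
\label{eq:M}\\
Z_\tau&\equiv e^{-\Sigma_\tau}M_\tau^{-\eta}
\exp\Big[-2\int_0^\tau\! d\tau'\,
 \big(\eta\omega+(1-\eta)\bar\omega\big)\Big].
\label{eq:Z}
\end{align}
In It\^o form, the integrand in (\ref{eq:M}) is $(u^2+u\cdot\zeta)/D$.
Because $u$ is bounded, $M_\tau$ is a martingale of mean one. For stationary
$q$ it is the housekeeping martingale of \cite{chet18}. From
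$\omega\le\bar\omega$ we have, on every path,
\begin{equation}
e^{-\Sigma_\tau}\le e^{2G}Z_\tau M_\tau^\eta .
\label{eq:split}
\end{equation}
The weight $Z_\tau$ is in general not a martingale, and the main task is to
bound its mean at a stopping time.

{\sl Fluctuation theorem at stopping times. --}
Consider first a stopping time $\cT\le t$ with finitely many values
$\tau_i$. The weight of the trajectories that are still running defines a
field $y(x,\tau)$ through
\begin{equation}
p\,y\,dx\equiv\av{Z_\tau;\ \cT>\tau,\ x(\tau)\in dx}.
\end{equation}
It starts from $y=1$, drops at the instants $\tau_i$, and vanishes at
$\tau=t$. Between these instants the Feynman--Kac formula gives, for
$\rho=py$,
\begin{equation}
\partial_\tau\rho=-(\nabla+A)\cdot[\mu F\rho-D(\nabla+A)\rho]+U\rho ,
\end{equation}
with $A=(v-\eta u)/D$ and
$U=\partial_\tau\ln p-\eta\omega-2(1-\eta)\bar\omega$. The square bracket
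equals $p(\eta uy-D\nabla y)$. Using (\ref{eq:id}), we obtain
\begin{align}
p\,\partial_\tau y={}&D\nabla\cdot(p\nabla y)+p\,(v-2\eta u)\cdot\nabla y
\nonumber\\
&-(1-\eta)\big(\eta u^2/D+2\bar\omega\big)\,py .
\label{eq:y}
\end{align}
The maximum principle yields $0\le y\le1$. If one sets $\eta$ and
$\bar\omega$ to zero and does not stop, the solution is $y\equiv1$. This is
the local form $\av{e^{-\Sigma_\tau}|x(\tau)}=1$ of (\ref{eq:ift}).

In the spirit of Burkholder's method for martingale inequalities
\cite{burk91}, we follow a convex functional,
\begin{equation}
\Phi(\tau)\equiv\int dx\,p\,f(y),\qquad f(y)\equiv y+\gamma y^2 ,
\end{equation}
with $0<\gamma\le1/2$. Since $f'\ge1$, it drops at each $\tau_i$ by at least
the stopped weight $\av{Z_\cT;\cT=\tau_i}$. In between, (\ref{eq:y}) and
integration by parts give
\begin{align}
\dot\Phi=\int dx\,p\,\big\{&-2\gamma D|\nabla y|^2
+2(v-\eta u)\cdot\nabla f
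\nonumber\\
&-(1-\eta)(\eta u^2/D+2\bar\omega)\,yf'\big\}.
\end{align}
Now $v-\eta u=(1-\eta)u-D\xi$. By (\ref{eq:id}),
$\int dx\,pu\cdot\nabla f=\int dx\,pf(\omega-u\cdot\xi)$. Together with
$yf'\ge f\ge0$ and $\omega\le\bar\omega$, this leads to
\begin{align}
\dot\Phi\le\int dx\,p\,\big\{&-2\gamma D|\nabla y|^2
-2Df'\,\xi\cdot\nabla y
\nonumber\\
&-(1-\eta)f\,(\eta u^2/D+2u\cdot\xi)\big\}.
\end{align}
Completing the square in $\nabla y$ and in $u$ bounds the braces by
$D\xi^2[f'^2/2\gamma+f/\eta]$. The velocity $u$, which can be arbitrarily
large, has disappeared. With $f'\le1+2\gamma$ and $f\le1+\gamma$ we get
\begin{equation}
\dot\Phi\le\frac{21+2/\gamma}{\eta}\,\dot\cK ,
\label{eq:key}
\end{equation}
where $\dot\cK$ is the integrand of the time integral in (\ref{eq:GK}). The
constant is generous here so that it also covers jump processes below.

The functional $\Phi$ starts at $1+\gamma$ and ends at zero. Adding up its
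drops gives
$\av{Z_\cT}\le1+\gamma+(21+2/\gamma)\cK/\eta$. We choose
$\gamma=\min\{1/2,\sqrt{\cK/\eta}\}$, or let $\gamma\to0$ if $\cK=0$, and
find
\begin{equation}
\av{Z_\cT}\le\big(1+5\sqrt{\cK/\eta}\big)^2 .
\label{eq:ZT}
\end{equation}
Any stopping time $\cT\le t$ is a decreasing limit of finitely valued ones.
Right-continuity of $Z_\tau$ and Fatou's lemma therefore extend
(\ref{eq:ZT}) to all of them.

Finally, let $0<\alpha\le1/(1+\eta)$. From (\ref{eq:split}) and H\"older's
inequality,
\[
\av{e^{-\alpha\Sigma_\cT}}\le e^{2\alpha G}\av{Z_\cT}^\alpha
\big\langle M_\cT^{\eta\alpha/(1-\alpha)}\big\rangle^{1-\alpha}.
\]
The exponent of $M_\cT$ is at most one and $\av{M_\cT}=1$, so the last
factor is at most one. This proves the first main result: for every
protocol, initial density, reference $q$ and stopping time $\cT\le t$,
\begin{equation}
\av{e^{-\alpha\Sigma_\cT}}\le B^\alpha,\qquad
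B\equiv e^{2G}\big(1+5\sqrt{\cK/\eta}\big)^2 .
\label{eq:main}
\end{equation}
Every $\alpha\in(0,1)$ is covered by taking
$\eta=\min\{1/2,(1-\alpha)/\alpha\}$. The right side does not depend on the
stopping rule.

If $\cT\ge t_0$, the time integrals in (\ref{eq:GK})--(\ref{eq:Z}) may be
started at $t_0$, with $\Sigma_\tau$ still counted from time zero. The local
form of (\ref{eq:ift}) supplies the initial value $y=1$ at $t_0$, and the
rest of the proof is unchanged.

{\sl Infimum law. --}
Let $I\equiv-\inf_{0\le\tau\le t}\Sigma_\tau$ be the depth of the minimum.
Stopping when $\Sigma_\tau$ first falls below $-a$ turns (\ref{eq:main})
into
\begin{equation}
\Prob(I>a)\le(Be^{-a})^{1/(1+\eta)} .
\label{eq:tail}
\end{equation}
Integration over $a$ gives $\av I\le\ln B+1+\eta$. In a steady state, $q=p$
yields $B=1$, and $\eta\to0$ recovers the bounds $e^{-a}$ and $\av I\le1$ of
\cite{neri17}.

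In general $B\le26\,e^{a_0}/\eta$, where $a_0\equiv2G+\ln(1+\cK)$. The choices
$\eta=1/b$ and $\eta=1/2$ then give, respectively,
\begin{gather}
\Prob(I>a_0+b)\le71\,b\,e^{-b}\qquad(b\ge2),
\label{eq:tail2}\\
-\av{\Sigma_\cT}\le\av I\le a_0+6 .
\label{eq:mean}
\end{gather}
The exponential tail of the steady state thus persists, up to a linear
prefactor, beyond a threshold $a_0$. We evaluate $a_0$ for two references.

For arbitrary driving, let $q$ be the steady state $p^s$ of the
instantaneous force. Then $G=0$, and $\cK$ is the mean nonadiabatic entropy
production $\Sna$ \cite{espo10}. Hence
\begin{equation}
-\av{\Sigma_\cT}\le\av I\le\ln(1+\Sna)+6 .
\label{eq:na}
\end{equation}
For a time-independent force, $\Sna$ never exceeds the relative entropy
$H(p_0|p^s)\equiv\int dx\,p_0\ln(p_0/p^s)$. In that case (\ref{eq:na})
bounds the infimum over all times, even if the total entropy production
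diverges.

The relative entropy $H(p_0|p^s)$ can itself be arbitrarily large. For a
time-independent force it can be avoided by using the future of the process
as reference,
\begin{equation}
q(x,\tau)\equiv\int_0^\infty d\theta\,e^{-\theta}\,p(x,\tau+\theta t).
\label{eq:q}
\end{equation}
This normalized density obeys
\begin{equation}
\partial_\tau q=\cL q=(q-p)/t .
\label{eq:res}
\end{equation}
Therefore $\omega\le1/t$ and $G\le1$. Since $p$ and $q$ solve the same
Fokker--Planck equation, $\dot\cK=-dH(p|q)/d\tau$, so that
$\cK\le H(p_0|q_0)$. To estimate this quantity, we multiply (\ref{eq:res})
at $\tau=0$ by $r\equiv p/q$ and integrate by parts,
\begin{align}
\int dx\,p_0r&=1-t\int dx\,p_0\,(v+D\xi)\cdot\xi
\nonumber\\
&\le1+\Gamma t,\qquad \Gamma\equiv\sigma(0)/4 .
\label{eq:Gamma}
\end{align}
Here we used $-v\cdot\xi-D\xi^2\le v^2/4D$. Jensen's inequality now gives
$\cK\le\ln(1+\Gamma t)$. With $\ell\equiv1+\ln(1+\Gamma t)$ we arrive at the
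second main result,
\begin{gather}
\av{e^{-\alpha\Sigma_\cT}}\le(200\,\ell/\eta)^\alpha ,
\label{eq:ell}\\
-\av{\Sigma_\cT}\le\av I\le\ln\big[1+\ln(1+\Gamma t)\big]+8 .
\label{eq:loglog}
\end{gather}
The force, the dimension and the initial density enter only through the
initial rate of entropy production.

{\sl Optimality. --}
A free particle already saturates these bounds. On the ring $|x|\le\pi$,
take $F=0$ and
\begin{equation}
p_0(x)=\frac1{\Lambda R(x)},\qquad
R(x)\equiv\sqrt{\epsilon^2+4\sin^2(x/2)} ,
\end{equation}
with $0<\epsilon\le1$. Every decade of distance between $\epsilon$ and one
then carries about the same probability. We have $2|x|/\pi\le R\le\epsilon+|x|$
and $|R'|\le1$, and the normalization satisfies
$\Lambda\ge2\ln(1+\pi/\epsilon)$.

A trajectory starting at $x_0$ is stopped at $\cT=R^2/2D$, with
$R=R(x_0)$. Its position is then $x_0+Rz$, where $z$ is a standard normal
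variable. By that time it has been overtaken by probability spreading from
all smaller distances. To quantify this, let $\phi$ be the initial
probability of the region $|x|\le|x_0|$. It is uniformly distributed on
$[0,1]$. Every point of that region lies within $R(\pi+|z|)$ of the stopped
particle, so
\begin{equation}
p(x(\cT),\cT)\ge\frac{\phi}{\sqrt{2\pi}\,R}\,e^{-(\pi+|z|)^2/2}.
\end{equation}
No heat is exchanged, and $\Sigma_\cT=\ln p_0(x_0)-\ln p(x(\cT),\cT)$. The
factors $R$ cancel, which leaves
\begin{align}
\av{\Sigma_\cT}&\le-\ln\Lambda+1+\tfrac12\ln2\pi
+\tfrac12\av{(\pi+|z|)^2}
\nonumber\\
&\le-\ln\Lambda+10 .
\label{eq:free}
\end{align}

Since $\sigma(0)\le D/\epsilon^2$ and $\cT\le5/2D$, we may take the horizon
$t$ such that $\Gamma t=\epsilon^{-2}$. Then $\ell\le\Lambda$. Moreover,
$\Sna\le H(p_0|p^s)\le\ln(\pi/\epsilon)$, so that $1+\Sna\le\Lambda$ as
well. As $\epsilon\to0$, (\ref{eq:free}) shows that (\ref{eq:na}) and
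(\ref{eq:loglog}) can be improved only in their additive constants. By
Jensen's inequality,
$\av{e^{-\alpha\Sigma_\cT}}\ge(e^{-10}\Lambda)^\alpha$, so the powers of
$\cK$ and $\ell$ in (\ref{eq:main}) and (\ref{eq:ell}) are optimal too. In
particular, among all time-independent dynamics with given $\Gamma t\gg1$,
\begin{equation}
\sup\big(-\av{\Sigma_\cT}\big)=\ln\ln\Gamma t+O(1),
\end{equation}
and the same holds for $\sup\av I$.

The condition $\alpha<1$ cannot be dropped. On the same ring, take a
constant drift $\mu F=v_0>0$. Let $p_0$ be a wrapped Gaussian centered at
zero, with variance $\epsilon^2=D/v_0\le1$. With $q=1$,
\[
e^{-\Sigma_\tau}=M_\tau\,p(x(\tau),\tau)/p_0(x_0),
\]
and weighting the paths with $M_\tau$ reverses their drift. Write
$x_0\in[0,2\pi)$ and stop at $\cT=x_0/2v_0\le t\equiv\pi/v_0$. At this time
the reweighted particle and the packet $p$ are both centered at $v_0\cT$.
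Their variances add up to $\epsilon^2+4D\cT\le(1+4\pi)\epsilon^2$. The factor
$1/p_0$ cancels the initial density, and integration over $x_0$ gives
\[
\av{e^{-\Sigma_\cT}}\ge\epsilon^{-1}\sqrt{2\pi/(1+4\pi)} .
\]
The Fisher information of $p$ is at most $\epsilon^{-2}$ at all times. Hence
$\Sna\le\pi$, and $\pi/4\le\epsilon^2\Gamma t\le\pi/2$. Altogether,
\begin{equation}
\av{e^{-\Sigma_\cT}}\ge\tfrac12\sqrt{\Gamma t}
\quad\text{while}\quad\Sna\le\pi .
\end{equation}
For $\epsilon\to0$, the average in (\ref{eq:ift}) thus grows as a power of
$\Gamma t$, although every lower moment stays bounded.

{\sl Generalizations. --}
We turn to a master equation on a finite set of states, with $p_n(0)>0$ and
piecewise smooth rates $w_{mn}(\tau)$ for jumps $m\to n$. Forward and reverse
rates either both vanish or have a bounded ratio. The entropy production
changes by $\ln(p_mw_{mn}/p_nw_{nm})$ in such a jump, and at the rate
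$-\partial_\tau\ln p_n$ between jumps \cite{seif05}.

For a reference $q_n(\tau)>0$, put $Q_{mn}\equiv q_mw_{mn}$,
$r_n\equiv p_n/q_n$ and $\omega_n\equiv\sum_m(Q_{mn}-Q_{nm})/q_n$. The
definition of $G$ is unchanged, and
\begin{equation}
\dot\cK\equiv\sum_{m\ne n}p_mw_{mn}\,\psi(r_n/r_m),
\end{equation}
where $\psi(s)\equiv s-1-\ln s$. In (\ref{eq:M}), the integral of
$u\circ\dot x/D$ is replaced by the sum of $\ln(Q_{mn}/Q_{nm})$ over the
jumps. Then $M_\tau$ is the likelihood ratio of the process with rates
$Q_{nm}/q_m$ to the original one, and hence again a martingale.

With $Z_\tau$ and $y$ defined as before, (\ref{eq:y}) becomes
\begin{align}
q_n\partial_\tau y_n={}&\sum_m\big[c_{nm}(y_m-y_n)-d_{nm}y_m\big]
\nonumber\\
&-2(1-\eta)\bar\omega\,q_ny_n ,
\label{eq:yn}
\end{align}
where
\begin{align*}
c_{nm}&\equiv(1-\eta)Q_{nm}+\eta Q_{mn}\ge\eta\,(Q_{nm}+Q_{mn}),\\
d_{nm}&\equiv c_{nm}-Q_{nm}^{1-\eta}Q_{mn}^\eta
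\ge\eta\,\big(\sqrt{Q_{nm}}-\sqrt{Q_{mn}}\big)^2 .
\end{align*}
The last inequality \cite{kitt10} is the arithmetic--geometric mean
inequality for $Q_{nm}$ and $\sqrt{Q_{nm}Q_{mn}}$ with weights $1-2\eta$ and
$2\eta$. Since $0\le d_{nm}\le c_{nm}$, we again have $0\le y_n\le1$.

It remains to prove (\ref{eq:key}) for $\Phi=\sum_np_nf_n$, with
$f_n\equiv f(y_n)$. The last term of (\ref{eq:yn}) contributes at most
$-2(1-\eta)\bar\omega\Phi$ to $\dot\Phi$. The rest is a sum over edges.
Label an edge such that $r_m\ge r_n$, and write $Q_+=Q_{mn}$, $Q_-=Q_{nm}$,
$\bar Q=Q_++Q_-$ and $\Delta y=y_m-y_n$. We use the identity
$f'(y_n)\Delta y=f_m-f_n-\gamma\Delta y^2$, its counterpart with $m$ and $n$
exchanged, and the bounds on $c_{mn}$ and $d_{mn}$. The edge then
contributes at most $X-Y$, where
\begin{align*}
X&=(f_n-f_m)\big[r_m(Q_++c_{mn})-r_n(Q_-+c_{nm})\big],\\
Y&=\eta r_m\big[\gamma\bar Q\,\Delta y^2
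+(\sqrt{Q_+}-\sqrt{Q_-})^2y_n\big].
\end{align*}
Rearranging, $X=X_1+X_2$ with
\begin{align*}
X_1={}&2(1-\eta)(Q_+-Q_-)(r_nf_n-r_mf_m),\\
X_2={}&(r_m-r_n)\big[2(1-\eta)(Q_+-Q_-)f_n\\
&\qquad\qquad+(Q_-+c_{nm})(f_n-f_m)\big].
\end{align*}
The terms $X_1$ sum to $2(1-\eta)\sum_np_nf_n\omega_n$, which is compensated
by the contribution of $\bar\omega$. In $X_2$ we insert
\begin{gather*}
|Q_+-Q_-|\le(2\bar Q)^{1/2}\,|\sqrt{Q_+}-\sqrt{Q_-}|,\\
Q_-+c_{nm}\le2\bar Q,\qquad f_n\le(1+\gamma)\sqrt{y_n},
\end{gather*}
and $|f_n-f_m|\le(1+2\gamma)|\Delta y|$. Completing two squares gives
\[
X_2-Y\le\frac{\bar Q(r_m-r_n)^2}{\eta r_m}
\Big[2(1+\gamma)^2+\frac{(1+2\gamma)^2}{\gamma}\Big].
\]
For $s\le1$, both $\psi(s)$ and $s\psi(1/s)$ are at least $(1-s)^2/2$. The
edge therefore contributes at least $\bar Q(r_m-r_n)^2/2r_m$ to $\dot\cK$.
Twice the square bracket is at most $21+2/\gamma$. This proves
(\ref{eq:key}), and with it (\ref{eq:main})--(\ref{eq:mean}).

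Both references carry over. Since
$\dot\cK=\sum p_mw_{mn}\ln(r_m/r_n)+\sum p_n\omega_n$, a positive
instantaneous steady state gives $\cK=\Sna$, and (\ref{eq:q}) gives
$\dot\cK=-dH(p|q)/d\tau$. The counterpart of (\ref{eq:Gamma}), at $\tau=0$,
is
\[
\sum_np_nr_n=1+t\sum_{m\ne n}p_mw_{mn}(1-r_n/r_m)\le1+\Gamma t .
\]
Maximizing over $r_n/r_m$ on each edge shows that one may take
\begin{equation}
\Gamma=\sum_{m<n}\big(\sqrt{p_mw_{mn}}-\sqrt{p_nw_{nm}}\big)^2 .
\end{equation}
This is at most $\sigma(0)/4$, and also at most the initial mean jump rate.
Equations (\ref{eq:na}), (\ref{eq:ell}) and (\ref{eq:loglog}) thus hold with
the same constants for any number of states.

The iterated logarithm also survives quenches of any size. Let the rates be
constant on each of $N$ intervals, with all escape rates at most $W$. We
apply (\ref{eq:ell}) to each interval separately, using the remark after
(\ref{eq:main}). With $\alpha=1/(1+\eta)$, a union bound and concavity in
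the interval lengths give
\[
\Prob(I>a)\le N\big(200\,\ell_Ne^{-a}/\eta\big)^\alpha ,
\]
where $\ell_N\equiv1+\ln(1+Wt/N)$. Integrating over $a$ with
$\eta=1/(2+\ln N)$, we find
\begin{equation}
\av I\le\ln(N\ell_N)+\ln(2+\ln N)+8 .
\label{eq:N}
\end{equation}

The leading term is attained by a discrete version of the free particle.
Take states $1,\dots,N\nu$ with a uniform initial distribution, and divide
them into $N$ consecutive blocks of size $\nu$. Each interval lasts
$2^\nu/W$. During the $k$th interval, every $j$ in the $k$th block has a
Poisson clock of rate $W_j=W2^{(k-1)\nu-j}$. When clock $j$ rings and the
state is at most $j$, the state is redrawn from $\{1,\dots,j\}$ with weights
$2^x$. These rates obey detailed balance with respect to $2^x$, and the
escape rates are at most $W$.

A trajectory starting in state $i$ of block $k$ is stopped a time $1/W_i$
after the $k$th interval begins. For $j\ge i$ in this block, let $P_j$ be the
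probability that $j$ is the highest clock to have rung by then. It satisfies
$2^{i-j}/5\le P_j\le2^{i-j}$. On that event, all probability initially in
$\{1,\dots,j\}$ is equilibrated over these states. Hence
$p_x\ge P_j\,(j/N\nu)\,2^{x-j-1}$ for $x\le j$.

For the stopped trajectory, let $j$ be the larger of $i$ and its highest rung
clock. Its state obeys $x\le j$, so
\[
-\Sigma_\cT=\ln\big(N\nu\,p_x2^{i-x}\big)\ge\ln(i/10)-2(j-i)\ln2 .
\]
Using $\av{j-i}\le2$, $\av{\ln i}\ge\ln(N\nu)-1$ and $\ell_N\le2.4\,\nu$, we
obtain
\begin{equation}
-\av{\Sigma_\cT}\ge\ln(N\ell_N)-7 .
\end{equation}
This matches (\ref{eq:N}) up to an additive constant for each fixed $N$. The
case $N=1$ shows that (\ref{eq:loglog}) is optimal for master equations as
well.

{\sl Concluding perspective. --}
The constraints that the integral fluctuation theorem imposes at a fixed
time hold uniformly in time after a shift of the entropy production. The
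shift is logarithmic in the nonadiabatic entropy production and, without
driving, doubly logarithmic in the duration. Neither order can be reduced,
and the uniform bounds extend to all exponents below one but not to one
itself. For conservative forces, $\Delta s_{\rm tot}$ is the work minus the
change in stochastic free energy, in units of the thermal energy. Equations
(\ref{eq:na}) and (\ref{eq:N}) therefore limit the mean gain of every
gambling demon in the setting of \cite{manz21}.

We have not optimized the numerical constants. We also do not know whether
the prefactor $b$ in (\ref{eq:tail2}) or the term $\ln(2+\ln N)$ in
(\ref{eq:N}) is necessary. The proofs assume a compact state space and
variables that are even under time reversal, so the underdamped case remains
open.

\begin{thebibliography}{99}
\bibitem{seif05} U. Seifert, Phys. Rev. Lett. {\bf 95}, 040602 (2005).
\bibitem{chet11} R. Ch\'etrite and S. Gupta, J. Stat. Phys. {\bf 143}, 543
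(2011).
\bibitem{neri17} I. Neri, \'E. Rold\'an, and F. J\"ulicher, Phys. Rev. X
{\bf 7}, 011019 (2017).
\bibitem{neri19} I. Neri, \'E. Rold\'an, S. Pigolotti, and F. J\"ulicher,
J. Stat. Mech. (2019) 104006.
\bibitem{pigo17} S. Pigolotti, I. Neri, \'E. Rold\'an, and F. J\"ulicher,
Phys. Rev. Lett. {\bf 119}, 140604 (2017).
\bibitem{manz21} G. Manzano, D. Subero, O. Maillet, R. Fazio, J. P. Pekola,
and \'E. Rold\'an, Phys. Rev. Lett. {\bf 126}, 080603 (2021).
\bibitem{neri20} I. Neri, Phys. Rev. Lett. {\bf 124}, 040601 (2020).
\bibitem{yang23} H. Yang and H. Ge, arXiv:2306.00345.
\bibitem{rold23} \'E. Rold\'an, I. Neri, R. Ch\'etrite, S. Gupta,
S. Pigolotti, F. J\"ulicher, and K. Sekimoto, Adv. Phys. {\bf 72}, 1 (2023).
\bibitem{chet18} R. Ch\'etrite, S. Gupta, I. Neri, and \'E. Rold\'an, EPL
{\bf 124}, 60006 (2018).
\bibitem{hata01} T. Hatano and S. Sasa, Phys. Rev. Lett. {\bf 86}, 3463
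(2001).
\bibitem{espo10} M. Esposito and C. Van den Broeck, Phys. Rev. Lett.
{\bf 104}, 090601 (2010).
\bibitem{verl12} G. Verley, R. Ch\'etrite, and D. Lacoste, Phys. Rev. Lett.
{\bf 108}, 120601 (2012).
\bibitem{burk91} D. L. Burkholder, {\it Explorations in martingale theory and
its applications}, in Lecture Notes in Mathematics, Vol. 1464 (Springer,
Berlin, 1991).
\bibitem{kitt10} F. Kittaneh and Y. Manasrah, J. Math. Anal. Appl.
{\bf 361}, 262 (2010).
\end{thebibliography}

\end{document}
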